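# Root-n Gaussian and bootstrap approximation for high-dimensional functionals of Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Berry–Esseen bound over rectangles, of order $n^{-1/2}\log^{3/2}(dn)\log^2 n$, for $d$ bounded additive functionals of a geometrically ergodic Markov chain. The long-run correlation matrix is arbitrary and may be singular. We also construct a bootstrap that attains the rate $n^{-1/2}$, up to logarithms, without regeneration times or an estimate of the transition kernel. Both results extend to suprema over VC-type classes. The bootstrap rests on a new Gaussian comparison theorem: up to logarithms, rectangle probabilities are Lipschitz in the standard deviations of sparse linear combinations of the coordinates.

## 1. Results

### 1.1 Setting

Let $(X_k)_{k\ge0}$ be a Markov chain on a countably generated state space, with kernel $P$ and invariant law $\pi$. Assume that for some $\tau\ge1$ and all $k\ge 0$,
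$$\int\|P^k(x,\cdot)-\pi\|_{TV}\,\pi(dx)\le 2e^{-k/\tau},\qquad \|\mathrm{Law}(X_k)-\pi\|_{TV}\le 2e^{-k/\tau}.\tag{M}$$
This holds for every aperiodic Harris chain whose initial and subsequent regeneration times have exponential moments, whatever the order $m$ of the minorization [NT]. That is the class of chains studied by Choi and Ciolek [CC].

Let $f=(f_1,\dots,f_d)$ satisfy $|f_j|\le B$, let $n\ge3$, and put
$$G_n=\frac1{\sqrt n}\sum_{k=1}^n\big(f(X_k)-\pi f\big),\qquad \Sigma=\sum_{k\in\mathbb Z}\mathrm{Cov}_\pi\big(f(X_0),f(X_k)\big),\qquad Z\sim N(0,\Sigma).$$
The only assumption on $\Sigma$ is $\min_j\Sigma_{jj}\ge\sigma^2>0$. We write
$$\rho(U,V)=\sup_{A\text{ rectangle}}|\mathbb P(U\in A)-\mathbb P(V\in A)|,\qquad \|c\|_\Sigma=(c^\top\Sigma c)^{1/2}.$$
The Euclidean norm is $|c|$. A vector is $K$-sparse if it has at most $K$ nonzero entries. The constants $C$ and $a$ are absolute.

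### 1.2 Best previous results

All rates in this subsection omit logarithms.

**Dependent data.** Choi and Ciolek [CC] obtain Gaussian approximation at a rate near $n^{-1/4}$ for $m=1$, and $n^{-1/6}$ for $m>1$. Their bootstrap requires $m=1$, a known minorization and an estimated transition density. Its rate is at best near $n^{-1/4}$.

For geometrically mixing sequences, Chang, Chen and Wu [CCW] obtain $n^{-1/9}$. The martingale bounds of Su and Sun [SS] restrict the correlations and contain the square root of the fluctuation of the quadratic variation. For a Markov chain that term is typically of order $n^{-1/4}$. See also [WLKR] and, for Wasserstein distances, [ZX].

The rate $n^{-1/2}$ is known for Markov chains when $d=1$ [Bo], and for finite-range dependence with nondegenerate covariance [BKR].

**Independent data.** With unrestricted covariance, the rate improved from $n^{-1/4}$ [CCKK22] to $n^{-1/3}$ [GZ]. It recently reached $n^{-1/2}$ in work of Lopes and Masini [LM] and of Chernozhukov, Chetverikov, Kato and Koike [CCKK26].

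**Gaussian comparison.** The general additive bound is $C\max_{j,k}|\Sigma_{jk}-\Sigma'_{jk}|^{1/2}\log d$ [CCKK22]. It turns a root-$n$ covariance error into $n^{-1/4}$.

Lopes and Masini give a bound nearly linear in the *relative* errors of the variances of $Z_j\pm Z_k$. This suits independent data. For a chain, however, $f_j-f_k$ can be of order one and still have zero or tiny long-run variance, so relative accuracy cannot be expected.

### 1.3 New results

**Theorem 1 (Gaussian approximation).** Under (M),
$$\rho(G_n,Z)\le C\,\frac{B\tau\,\log^{3/2}(dn)\,\log^2 n}{\sigma\sqrt n}.$$

For bounded $\tau$ this is optimal up to powers of $\log n$, since errors of order $B\log^{3/2}d/(\sigma\sqrt n)$ occur already for independent data [CCK23, CCKK26].

We next define the bootstrap. Put
$$L=\log(dn),\qquad K=\lceil L^4\rceil,\qquad \ell=\lceil\tau L^6\rceil,\qquad \Lambda=B\ell,\qquad \mathcal B=\{\ell,2\ell,4\ell,\dots\}\cap[1,n/8].$$
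Discard the first $\ell$ observations. For a given $b$, cut the rest into $N_b=\lfloor(n-\ell)/(2b)\rfloor$ consecutive stretches of length $2b$. Let $U_i$ be the sum of $f(X_k)$ over the first half of stretch $i$, minus the sum over its second half. Set
$$Q_b=\frac1{2bN_b}\sum_iU_iU_i^\top,\qquad R_b=2Q_{2b}-Q_b.$$
This is a bias correction of flat-top type [PR]. Consider the following constraints on a matrix $\Sigma'\succeq0$:
$$|c^\top(R_b-\Sigma')c|\le\theta\sqrt{\frac bn}\Big(c^\top\Sigma'c+\frac{\Lambda^2|c|^2}{b}\Big)\quad\text{for all }b\in\mathcal B\text{ and all $K$-sparse }c.\tag{1}$$
Let $\hat\theta$ be the least $\theta\in\{1,2,4,\dots\}$ for which (1) is feasible. Let $\hat\Sigma$ be the corresponding feasible matrix of least Frobenius norm. Draw $Z^*\sim N(0,\hat\Sigma)$.

**Theorem 2 (bootstrap).** Under (M), with probability at least $1-1/n$, the conditional law of $Z^*$ given the data satisfies
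$$\rho(Z^*,Z)+\rho(Z^*,G_n)\le C\,\frac{B\tau\log^a(dn)}{\sigma\sqrt n}.$$

The procedure uses only the values $f(X_k)$ and upper bounds for $B$ and $\tau$. For a fixed chain, $\tau=\log n$ is valid for all large $n$. The power $n^{-1/2}$ cannot be improved, because even a scalar variance cannot be estimated faster.

The main ingredient is the following comparison theorem.

**Theorem 3 (Gaussian comparison).** Let $\Sigma,\Sigma'$ be positive semidefinite $d\times d$ matrices with $\min_j\Sigma_{jj}\ge1$. Let $0<\eta<1$ and $L=\log(3d/\eta)$. If
$$\big|\|c\|_\Sigma-\|c\|_{\Sigma'}\big|\le\eta|c|\quad\text{for every $L^4$-sparse }c,$$
then $\rho\big(N(0,\Sigma),N(0,\Sigma')\big)\le C\eta L^a$.

Two corollaries return to the questions of [CC].

**Corollary 4 (suprema).** Assume (M). Let $\mathcal F$ be a countable class of functions bounded by $B$, each with long-run variance at least $\sigma^2$. Suppose its covering numbers satisfy $N(\mathcal F,L^2(Q),\varepsilon B)\le(A/\varepsilon)^v$ for all probability measures $Q$ and $0<\varepsilon\le1$, where $A\ge e$ and $v\ge1$. Put $V_n=v\log(An)$, and let $G$ be the centered Gaussian process with the long-run covariance. Then
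$$\sup_r\Big|\mathbb P\big(\sup_{\mathcal F}G_n\le r\big)-\mathbb P\big(\sup_{\mathcal F}G\le r\big)\Big|\le C\,\frac{B\tau V_n^{3/2}\log^2n}{\sigma\sqrt n}.$$
Moreover, the bootstrap of Theorem 2, run on a net chosen from the data, estimates these distribution functions uniformly within $CB\tau V_n^a/(\sigma\sqrt n)$, with probability at least $1-C/n$.

**Corollary 5 (regenerative bootstrap).** Suppose in addition that $m=1$, and that the regeneration times have exponential moments and are observed. Then the wild regenerative block bootstrap of [CC], computed from the exact blocks, satisfies the conclusion of Theorem 2 with $C$ depending on the chain.

**Scope.** We assume bounded functions, as in the bootstrap theorem of [CC]. The exponent $a$ is large and has not been optimized. The constraints (1) form a semidefinite program of quasi-polynomial size, and we do not obtain a polynomial-time version of Theorem 2 without regeneration times.

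## 2. Conventions and standard tools

We write $\lesssim$ for inequality up to an absolute constant, and $\max x=\max_jx_j$. The standard Gaussian measure on any Euclidean space is $\gamma$. The standard normal density and distribution function are $\varphi$ and $\Phi$. Replacing a vector $U$ by $(U,-U)$ reduces rectangles to orthants $\{x\le y\}$.

**Nazarov's inequality** [Na]. If $Z$ is Gaussian in $\mathbb R^d$ with all variances at least $\sigma^2$, then for every $y$ the density of $\max(Z+y)$ is at most $C\sqrt{\log 2d}/\sigma$. Consequently,
$$\rho(V,Z)\le\rho(U,Z)+\mathbb P(|U-V|_\infty>s)+Cs\sqrt{\log2d}/\sigma.\tag{2}$$

**Log-concavity** [Pr]. Marginals of log-concave functions are log-concave. In particular, Gaussian smoothing preserves log-concavity, and $\gamma$ conditioned on a convex set has covariance at most $I$.

**Barycenters.** If $0\le q\le1$ and $u=\int q\,d\gamma$, then
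$$\Big|\int g\,q(g)\,d\gamma(g)\Big|\le u\sqrt{2\log(1/u)},\qquad u\log(1/u)\le\lambda u+e^{-\lambda}\quad(\lambda>0).\tag{3}$$
The first bound is Jensen's inequality applied to exponentials of linear functions. The second is elementary.

**Decoupling.** Consider the stationary chain under (M). If $r$ blocks of states are separated by time lags of at least $\ell$, their joint law is within total variation $2re^{-\ell/\tau}$ of the product of their laws. Also $\mathbb E_\pi|P^kf-\pi f|_\infty\lesssim Be^{-k/\tau}$.

The last bound gives $\sigma^2\lesssim B^2\tau$, so $B\tau/\sigma\gtrsim\sqrt\tau$. Our theorems are trivial unless their right-hand sides are small. We may therefore assume that $n$ is large and that the lags $\ell$ used below are at most $n/8$.

## 3. Proof of Theorem 1

In this section $L=\log(dn)$. The two lemmas are related to the estimates for independent sums in [GZ, LM, CCKK26], which use log-concavity of facet measures, logistic smoothing and thin boundary layers. The cylinders are Nazarov's, and the use of two smoothing scales follows [CCK23].

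What allows dependence is Lemma 7(a). A single positive semidefinite matrix, evaluated at an earlier time, controls every subsequent small displacement.

### 3.1 Two Gaussian estimates

Here $\Sigma$ is nonsingular with unit diagonal and $Z\sim N(0,\Sigma)$. Put
$$\Delta=\sum_{j,k}\Sigma_{jk}\partial_j\partial_k,\qquad \partial_{\mathbf 1}=\sum_j\partial_j,\qquad F_t(x)=\mathbb P(x+\sqrt tZ\le0).$$

**Lemma 6.** For all $t>0$ and $x\in\mathbb R^d$,
$$t^{3/2}|\Delta\partial_{\mathbf 1}F_t(x)|\lesssim L^{3/2}\,\mathbb P\big(0\le\max(x+\sqrt tZ)\le2\sqrt{t/L}\big)+e^{-9L}.$$

*Proof.* By scaling, take $t=1$. Write $Z_j=a_j\cdot g$, with $g$ standard Gaussian in $\mathbb R^d$ and $|a_j|=1$. Put
$$b=-x,\qquad s=L^{-1/2},\qquad A_r=\{g:a_j\cdot g\le b_j+r\ \forall j\},\qquad p=\gamma(A_{2s}\setminus A_0).$$
Let $E_j\subset a_j^\perp$ be the projection of the $j$th facet of $A_0$. For a set $E$ in an $N$-dimensional Euclidean space, put $T(E)=\int_E(|g|^2-N)\,d\gamma$.

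The derivative $-\partial_jF_1$ is the Gaussian surface measure of the $j$th facet, and $\Delta$ is the Laplacian with respect to translations of $A_0$. This and the divergence theorem give, respectively,
$$-\Delta\partial_{\mathbf 1}F_1=\sum_j\varphi(b_j)\{(b_j^2-1)\gamma(E_j)+T(E_j)\},\qquad T(A_0)=-\sum_jb_j\varphi(b_j)\gamma(E_j).$$
Indices with $|b_j|>7\sqrt L$ contribute $O(e^{-10L})$ to both sums.

Up to null sets, the shell $A_s\setminus A_0$ is partitioned into $d$ convex cells, according to which $j$ maximizes $a_j\cdot g-b_j$. The cylinder $O_j=E_j+(b_j,b_j+s)a_j$ lies in the $j$th cell, because $a_j\cdot a_k\le1$. For $|b_j|\le7\sqrt L$,
$$\gamma(O_j)=\omega_j\gamma(E_j),\qquad T(O_j)=\omega_jT(E_j)+O(L\gamma(O_j)),$$
where $\omega_j=\Phi(b_j+s)-\Phi(b_j)\asymp s\varphi(b_j)$. Therefore
$$|\Delta\partial_{\mathbf 1}F_1|\lesssim\sqrt L\Big(Lp+\sum_j|T(O_j)|\Big)+e^{-10L},\qquad |T(A_0)|\lesssim L\gamma(A_s\setminus A_0)+e^{-10L}.$$
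Applying the second estimate also to $A_s$ gives $|T(A_s\setminus A_0)|\lesssim Lp+e^{-10L}$.

Split the part of the $j$th cell outside $O_j$ according to the first violated constraint of $O_j$. The shell is now partitioned into at most $d(d+2)$ convex sets $E$, which include the cylinders. By the covariance bound for convex sets and (3), each satisfies
$$T(E)\le2\gamma(E)\log(1/\gamma(E))\lesssim L\gamma(E)+e^{-13L}.$$
Hence $\sum_E|T(E)|=2\sum_ET(E)_+-T(A_s\setminus A_0)\lesssim Lp+e^{-10L}$, which proves the lemma. ∎

Fix $0<\delta\le1$ and put $\kappa=10\delta$. Define
$$p_0(x)=\Big(1+\sum_je^{x_j/\kappa}\Big)^{-1},\qquad p_j=e^{x_j/\kappa}p_0,\qquad \psi_t(x)=\mathbb Ep_0(x+\sqrt tZ).$$

**Lemma 7.** For $1/n\le t\le1$ there are positive semidefinite matrices $H_t(x)$ such that the following hold for all $|v|_\infty\le\delta$ and $z\in\mathbb R^d$.

(a) $|\nabla^2\psi_t(x+v)[z,z]-\nabla^2\psi_t(x)[z,z]|+|\nabla^4\psi_t(x)[v,v,z,z]|\lesssim H_t(x)[z,z]$.

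(b) $|\nabla^2\psi_t(x)[v,v]|+H_t(x)[v,v]\lesssim1$.

(c) Suppose $V$ is independent of $Z$, and $\max(V+\sqrt tZ+y)$ has density at most $A$ for every $y$. Then
$$\mathbb E\,\mathrm{tr}(\Sigma H_t(V))\lesssim\delta LA/t+n^{-5}.$$

*Proof.* For $J=(j_1,\dots,j_k)\in\{1,\dots,d\}^k$, put $q_J=p_0p_{j_1}\cdots p_{j_k}$ and $u_J(x)=\mathbb Eq_J(x+\sqrt tZ)$. These functions are log-concave, so
$$\pm\nabla^2u_J\preceq H_J:=2\,\frac{\nabla u_J\nabla u_J^\top}{u_J}-\nabla^2u_J.$$
Define $H_t=\sum_{k\ge1}9^{-k}\sum_{|J|=k}H_J$.

For $|v|_\infty\le\delta$, direct differentiation gives $|\partial_vq_J|\lesssim kq_J$ and $|\partial_v^2q_J|\lesssim k^2q_J$, and similarly for $p_0$. Since $\sum_{|J|=k}q_J\le1$, this proves (b). It also justifies termwise differentiation below.

Put $w_j=e^{v_j/\kappa}-1$, so that $|w_j|\le1/9$. Then
$$p_0(x+v)=\frac{p_0(x)}{1+\sum_jw_jp_j(x)}=p_0(x)+\sum_{k\ge1}(-1)^k\sum_{|J|=k}w_{j_1}\cdots w_{j_k}\,q_J(x).$$
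Smoothing and taking Hessians in $x$ gives the first bound in (a). For the second, replace $v$ by $\theta v$ and differentiate twice at $\theta=0$. Only $k=1,2$ contribute, with bounded coefficients.

For (c), let $\bar u_k=\sum_{|J|=k}u_J$, which is the smoothing of $p_0(1-p_0)^k$. Gaussian integration by parts and (3), with $\lambda=(k+9)L$, give
$$\sum_{|J|=k}\mathrm{tr}(\Sigma H_J)\le\frac4t\sum_{|J|=k}u_J\log\frac1{u_J}-\Delta\bar u_k\lesssim\frac{kL\bar u_1+e^{-9L}}t+|\Delta\bar u_k|.\tag{4}$$
For each integer $i\ge1$, the function $p_0^i$ is a mixture of orthant indicators. Indeed $p_0(x)^i=\mathbb P(x+\zeta\le0)$ with $\zeta_j=\kappa\log(\Gamma/\mathcal E_j)$, where $\Gamma$ is Gamma$(i,1)$, the $\mathcal E_j$ are standard exponential, and all are independent. Moreover,
$$p_0^i(1-p_0)=-(\kappa/i)\,\partial_{\mathbf 1}p_0^i.$$
The case $i=1$ gives $\mathbb E\bar u_1(V)\le\kappa A$.

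Expanding $(1-p_0)^{k-1}$ shows that $\bar u_k$ is $\kappa\partial_{\mathbf 1}$ applied to a signed mixture of translates of $F_t$, of total mass at most $2^k$. Lemma 6 therefore gives
$$\mathbb E|\Delta\bar u_k(V)|\lesssim2^k\kappa\,\big(LA/t+t^{-3/2}e^{-9L}\big).$$
Sum (4) with weights $9^{-k}$. ∎

### 3.2 A martingale bound

**Proposition 8.** Let $\xi_1,\dots,\xi_n$ be identically distributed martingale differences with covariance $\Sigma/n$, where $\Sigma$ has unit diagonal. Let $M_k$ be their partial sums, with $M_k=0$ for $k\le0$. Suppose that for some integer $r\ge1$:

- $|M_k-M_i|_\infty\le\delta$ whenever $|k-i|\le r$;
- for each $k$, the law of $(M_{k-r},\xi_k)$ is within total variation $\beta$ of the product of its marginals.

Then $\rho(M_n,N(0,\Sigma))\lesssim\delta L^{3/2}\log n+n\beta$.

*Proof.* We have $\delta\ge n^{-1/2}$, and may assume $\delta\le1$. It suffices to treat orthants. We may also assume that $\Sigma$ is nonsingular: add independent coordinates $\pm\varepsilon$ to the increments, renormalize, and finally let $\varepsilon\to0$.

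Take $Z\sim N(0,\Sigma)$ independent of the martingale. Put
$$t_k=1-k/n,\qquad W_k=M_k+\sqrt{t_k}Z,\qquad \rho_*=\max_{0\le k<n}\sup_y|\mathbb P(W_k\le y)-\mathbb P(Z\le y)|.$$
Let $U$ be an independent uniform variable on $[0,w]$, where $w\ge\delta$ is chosen below. Fix $y$ and put $\tilde M_k=M_k-y-U\mathbf 1$.

Fix $1\le k<n$ and put $V=\tilde M_{k-r}$. Let $s\in[t_k,t_{k-1}]$. The density of $\max(V+\sqrt sZ+y')$ at a point equals $w^{-1}$ times the probability that the maximum of a translate of $M_{k-r}+\sqrt sZ$ lies in an interval of length $w$. Replacing $M_{k-r}$ by $M_k$ enlarges this interval by $2\delta$. Also, $M_k+\sqrt sZ$ has the law of $W_k$ plus an independent vector. By Nazarov's inequality the density is therefore $O(\sqrt L+\rho_*/w)$. Lemma 7(c) gives
$$h_k:=\sup_{s\in[t_k,t_{k-1}]}\mathbb E\,\mathrm{tr}(\Sigma H_s(V))\lesssim\frac{\delta L}{t_k}\Big(\sqrt L+\frac{\rho_*}w\Big)+n^{-5}.$$

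By Taylor's formula and the martingale property,
$$\mathbb E\psi_{t_k}(\tilde M_k)-\mathbb E\psi_{t_k}(\tilde M_{k-1})=\int_0^1(1-\theta)\,\mathbb E\nabla^2\psi_{t_k}(\tilde M_{k-1}+\theta\xi_k)[\xi_k,\xi_k]\,d\theta.$$
Use Lemma 7(a) to move the argument of the Hessian to $V$. The error is $O(\mathbb EH_{t_k}(V)[\xi_k,\xi_k])$. By Lemma 7(b), making $V$ and $\xi_k$ independent in both the main term and the error costs $O(\beta)$. Thus
$$\mathbb E\psi_{t_k}(\tilde M_k)-\mathbb E\psi_{t_k}(\tilde M_{k-1})=\frac1{2n}\mathbb E\Delta\psi_{t_k}(V)+O(h_k/n+\beta).\tag{5}$$

Lemma 7(a) also gives
$$|\Delta\psi_s(\tilde M_{k-1})-\Delta\psi_s(V)|\lesssim\mathrm{tr}(\Sigma H_s(V)),\qquad |\Delta^2\psi_s(V)|\lesssim n\,\mathrm{tr}(\Sigma H_s(V)).$$
For the second bound, write $\Delta^2\psi_s=n^2\mathbb E\nabla^4\psi_s[\xi,\xi,\xi',\xi']$, with $\xi,\xi'$ independent copies of $\xi_1$. Since $\partial_s\psi_s=\frac12\Delta\psi_s$, we obtain
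$$\mathbb E\psi_{t_{k-1}}(\tilde M_{k-1})-\mathbb E\psi_{t_k}(\tilde M_{k-1})=\frac1{2n}\mathbb E\Delta\psi_{t_k}(V)+O(h_k/n).\tag{6}$$

Subtract (6) from (5) and telescope. For every $k<n$ and every $y$,
$$|\mathbb Ep_0(W_k-y-U\mathbf 1)-\mathbb Ep_0(Z-y-U\mathbf 1)|\lesssim\delta L\log n\,(\sqrt L+\rho_*/w)+n\beta+n^{-5}.$$
Now $p_0(x)\ge1-1/n$ if $\max x\le-\kappa L$, and $p_0(x)\le1/n$ if $\max x\ge\kappa L$. Shifting $y$ in both directions and applying Nazarov's inequality gives
$$\rho_*\lesssim(w+\delta L)\sqrt L+\delta L\log n\,(\sqrt L+\rho_*/w)+n\beta+1/n.$$
Take $w$ to be a large constant times $\delta L\log n$, and absorb the term containing $\rho_*$.

Finally, $|M_n-W_{n-1}|_\infty\lesssim\delta\sqrt L$ with probability at least $1-1/n$. Apply (2). ∎

### 3.3 From the chain to a martingale

Let the chain be stationary and center $f$. For an integer $\ell\ge 1$, use the truncated Poisson equation:
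$$h=\sum_{i=0}^{\ell-1}P^if,\qquad D_k=h(X_k)-Ph(X_{k-1}).$$
The $D_k$ are stationary martingale differences, and
$$D_k=f(X_k)-P^\ell f(X_k)+Ph(X_k)-Ph(X_{k-1}).$$
We have $|h|_\infty\le2B\ell$ and $\mathbb E|P^if(X_0)|_\infty\lesssim Be^{-i/\tau}$. Three facts follow.

**(D1)** Every sum of at most $\ell+1$ consecutive $D_k$ has sup norm $O(B\ell)$.

**(D2)** Outside an event of probability $O(ne^{-\ell/\tau})$, we have $|\sum_{k\in I}(f(X_k)-D_k)|_\infty\lesssim B\ell$ for all intervals $I\subset[1,n]$.

**(D3)** There is $Z^{(\ell)}\sim N(0,\mathbb ED_1D_1^\top)$, jointly Gaussian with $Z$, such that
$$\mathrm{Var}\big(c\cdot(Z-Z^{(\ell)})\big)\lesssim B^2|c|_1^2\,\tau e^{-\ell/\tau}.$$

For (D2), apply Markov's inequality to $\sum_{k\le n}|P^\ell f(X_k)|_\infty$. For (D3), give $(Z,Z^{(\ell)})$ the long-run covariance of $(f(X_k),D_k)$. The displayed variance is then the long-run variance of $c\cdot P^\ell f$, whose lag-$i$ covariance is $O(B^2|c|_1^2e^{-(\ell+i)/\tau})$.

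Now take $\ell=\lceil5\tau\log n\rceil$. We may assume $B\tau/\sigma\le\sqrt n$, so (D3) gives $\mathrm{Var}(Z_j-Z_j^{(\ell)})\lesssim\sigma^2n^{-4}$. Standardize the coordinates of $D_k/\sqrt n$ and apply Proposition 8 with
$$r=\ell+1,\qquad \delta=CB\ell/(\sigma\sqrt n),\qquad \beta=O(n^{-5}).$$
Together with (D2), (D3) and (2), this proves Theorem 1 for the stationary chain.

In general, the law of $(X_k)_{k\ge\ell}$ is within total variation $2n^{-5}$ of the stationary law. The first $\ell$ summands change $G_n$ by at most $2B\ell/\sqrt n$ in sup norm. Another application of (2) finishes the proof. ∎

## 4. A relative Nazarov inequality

Nazarov's inequality bounds the absolute measure of the boundary layer of a polyhedron. We need a bound relative to the measure of the polyhedron itself, which may be very small.

**Lemma 9.** Let $\xi_j$ be finitely many jointly Gaussian variables, not necessarily centered. Suppose $\mathbb P(E)\ge e^{-t}$ and $\mathbb E[|\xi_j|\mid E]\le s$ for all $j$. Then there is a set $S$ of at most $t+1$ indices such that $\mathrm{Var}(\xi_j\mid\xi_S)^{1/2}\le12s$ for all $j$.

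*Proof.* Choose indices successively, as long as some variable has conditional standard deviation greater than $12s$ given those already chosen. After $k$ choices, the density of $\xi_S$ is at most $(12s\sqrt{2\pi})^{-k}$.

By Markov's inequality, $|\xi_S|_1\le2ks$ with probability at least $e^{-t}/2$. This $\ell_1$-ball has volume $(4ks)^k/k!\le(4es)^k$. Hence
$$e^{-t}/2\le\big(4e/(12\sqrt{2\pi})\big)^k\le e^{-k}.\qquad∎$$

**Proposition 10.** Let $t$ exceed an absolute constant. Let $\Omega$ be an intersection of at most $e^t$ half-spaces, in any dimension, with $\gamma(\Omega)\ge e^{-t}$. Let $m$ be the mean of $\gamma(\cdot\mid\Omega)$, and put $\Omega_\varepsilon=m+(1-\varepsilon)(\Omega-m)$. Then
$$\gamma(\Omega\setminus\Omega_\varepsilon)\le C\varepsilon t^{14}\gamma(\Omega)\qquad(0<\varepsilon<1).$$

*Proof.* It suffices to find $\varepsilon_0\asymp t^{-7}$ with
$$\gamma(\Omega_{\varepsilon_0})\ge e^{-Ct^7}.\tag{7}$$
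Indeed, $\varepsilon\mapsto\gamma(\Omega_\varepsilon)$ is log-concave. So (7) gives $\gamma(\Omega_\varepsilon)/\gamma(\Omega)\ge e^{-Ct^7\varepsilon/\varepsilon_0}$ for $\varepsilon\le\varepsilon_0$. For larger $\varepsilon$ the claim is trivial.

*Step 1: normalization.* Let $\mu=\gamma(\cdot\mid\Omega)$, and let $\gamma'$ be the Gaussian measure with the same mean and covariance. The eigenvalues $\lambda_i$ of this covariance lie in $(0,1]$. Since $\log(d\gamma'/d\gamma)$ is quadratic,
$$t\ge\mathrm{KL}(\mu\|\gamma)=\mathrm{KL}(\mu\|\gamma')+\mathrm{KL}(\gamma'\|\gamma).$$
As $\mu$ is supported on $\Omega$, this implies $\gamma'(\Omega)\ge e^{-t}$. In an eigenbasis,
$$\int\Big(\frac{d\gamma'}{d\gamma}\Big)^2d\gamma=\prod_i\frac{e^{m_i^2/(2-\lambda_i)}}{\sqrt{\lambda_i(2-\lambda_i)}}\le\prod_ie^{m_i^2+\lambda_i-1-\log\lambda_i}=e^{2\mathrm{KL}(\gamma'\|\gamma)}\le e^{2t}.$$
The first inequality uses $x\le\operatorname{artanh}x$ at $x=1-\lambda_i$. By Cauchy–Schwarz, $\gamma(E)\ge e^{-2t}\gamma'(E)^2$ for every $E$. So it suffices to prove (7) for $\gamma'$.

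Change coordinates so that $\gamma'$ is standard, and call it $\gamma$ again. Now $m=0$ and $\Omega=\{g:u_j\cdot g\le1\ \forall j\}$. Under $\mu$, the variable $1-u_j\cdot g$ is nonnegative and log-concave, with mean $1$ and variance $|u_j|^2$. The variance of a nonnegative log-concave variable is at most its squared mean [BMP]. Therefore $|u_j|\le1$.

*Step 2: good points.* Let $\Pi_S$ be the orthogonal projection onto the span of $(u_j)_{j\in S}$. Let $E$ be the set of $g\in\Omega$ such that $|\Pi_Sg|\le4t$ whenever $|S|\le2t$. There are at most $e^{3t^2}$ such sets $S$. Each violates the bound with probability at most $e^{-9t^2/2}$, by Gaussian concentration. Hence $\gamma(E)\ge e^{-t}/2$.

Put $\alpha=(200t)^{-2}$, and define
$$A(g)=\{j:u_j\cdot g\ge1-\alpha^2\},\qquad Q(g)=\{z:u_j\cdot z\le2\alpha\ \ \forall j\in A(g)\}.$$
If $g'=\sqrt{1-\alpha^2}\,g+\alpha z$ belongs to $\Omega$, then $z\in Q(g)$.

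Let $E_0=\{g\in E:\gamma(Q(g))<e^{-t}/4\}$. For independent standard Gaussian $g$ and $z$, the Hermite expansion of $1_{E_0}$ gives the first inequality in
$$\gamma(E_0)^2\le\mathbb P(g\in E_0,\ g'\in E_0)\le\gamma(E_0)\,e^{-t}/4.$$
Thus $\gamma(E\setminus E_0)\ge e^{-t}/4$.

*Step 3: nearly active normals cannot cancel.* Fix $g\in E\setminus E_0$ and put $\nu=\alpha/(4t)$. We claim that every convex combination $\bar u=\sum_{j\in A(g)}\theta_ju_j$ has $|\bar u|>\nu$.

Suppose not. Let $\bar z$ be the mean of $\gamma(\cdot\mid Q(g))$. By (3), $|\bar z|\le4t$. The mean slacks $s_j=2\alpha-u_j\cdot\bar z$ are nonnegative and satisfy $\sum_j\theta_js_j\le3\alpha$. So the indices with $s_j>\sqrt\alpha$ have total weight at most $3\sqrt\alpha$.

For the remaining indices of $A(g)$, apply Lemma 9 to the variables $2\alpha-u_j\cdot z$ and the event $Q(g)$. It gives a set $S$ with $|S|\le t+3$ such that $|u_j-\Pi_Su_j|\le12\sqrt\alpha$ for these indices. Hence $\sum_j\theta_j|u_j-\Pi_Su_j|\le15\sqrt\alpha$. Since $g\in E$,
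$$1-\alpha^2\le\bar u\cdot g\le|\bar u|\,|\Pi_Sg|+\sum_j\theta_j|u_j-\Pi_Su_j|\,|\Pi_{S\cup\{j\}}g|\le\alpha+60t\sqrt\alpha<\tfrac12.$$
This is a contradiction.

*Step 4: moving inward.* We use the perceptron argument [No]. Start with $v=0$. While some $j\in A(g)$ has $u_j\cdot v<1$, add $u_j$ to $v$. After $i$ steps we have $|v|^2\le3i$, while Step 3 gives $|v|\ge i\nu$. So the process stops within $3/\nu^2$ steps. At that point $|v|\le3/\nu$, and $u_j\cdot v\ge1$ for all $j\in A(g)$.

Put $\varepsilon_0=\alpha^2\nu/6\asymp t^{-7}$. Then $u_j\cdot(g-\varepsilon_0v)\le1-\varepsilon_0$ for every $j$. For $j\notin A(g)$ this follows from $|\varepsilon_0v|\le\alpha^2/2$. Thus $g-\varepsilon_0v\in\Omega_{\varepsilon_0}$.

There are at most $(e^t+1)^{3/\nu^2}\le e^{Ct^7}$ possible vectors $v$. One of them therefore serves a set of points $g$ of measure at least $e^{-Ct^7}$. By Cauchy–Schwarz, a translation of length at most one takes a set of measure $p$ to a set of measure at least $p^2/e$. This proves (7). ∎

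Every affine function $Y\ge0$ on $\Omega$ satisfies $Y\ge\varepsilon Y(m)$ on $\Omega_\varepsilon$. So for any finite family $(Y_j)$ of such functions,
$$\mathbb P\big(\exists j:\ Y_j<\varepsilon\,\mathbb E[Y_j\mid\Omega]\ \big|\ \Omega\big)\le C\varepsilon t^{14}.\tag{8}$$

## 5. Proof of Theorem 3

We decompose the indicator of an orthant into smooth pieces, in the manner of a Whitney decomposition. Each piece varies in coordinate $j$ at some scale $s_j$. For each piece we find a few coordinates that predict every coordinate $j$ to within $O(s_j)$. This is why only sparse vectors matter.

**Step 1: interpolation.** Rescale so that $\Sigma_{jj}=1$, which preserves the hypothesis. We may assume that $\eta$ is small, so that $L$ is large. Passing to orthants changes $d$ and $\eta$ by constant factors. This is harmless, because we will use only $O(L^3)$-sparse vectors.

By (2), adding independent $N(0,\eta^2I)$ noise to both vectors costs $O(\eta L)$. Put
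$$D=\Sigma'-\Sigma,\qquad \Sigma_\theta=(1-\theta)\Sigma+\theta\Sigma'+\eta^2I.$$
Fix $\theta\in[0,1]$ and $y\in\mathbb R^d$, and let $Y\sim N(y,\Sigma_\theta)$. For bounded $q$ define
$$\mathcal Dq=\sum_{j,k}D_{jk}\,\partial_{x_j}\partial_{x_k}\mathbb Eq(Y+x)\Big|_{x=0}.$$
By the heat equation, $\partial_\theta\mathbb P(Y\ge0)=\frac12\mathcal D1_{\mathbb R_+^d}$. It suffices to show $|\mathcal D1_{\mathbb R^d_+}|\lesssim\eta L^a$.

For $\lambda>0$, define the Hilbert norm $|c|_\lambda^2=c^\top\Sigma_\theta c+\lambda^2|c|^2$. For sparse $c$ the hypothesis gives
$$|D[c,c]|\le\eta|c|\big(2\min(\|c\|_\Sigma,\|c\|_{\Sigma'})+\eta|c|\big)\le3\eta|c|\,|c|_\lambda\le\frac{6\eta}{\eta+\lambda}|c|_\lambda^2.\tag{9}$$

**Step 2: the decomposition.** Put $T=\lceil40L\rceil$, $t=T^2$ and $\varepsilon=t^{-15}$. Let $W_{ij}$, for $0\le i<T$ and $j\le d$, be independent standard Gaussians, independent of $Y$.

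We define events $E_\omega$ indexed by words $\omega$ in the alphabet $\{1,\dots,d\}$, starting from $E_\emptyset=\{Y\ge0\}$. Discard a word if it has length $T$ or if $\mathbb P(E_\omega)<e^{-t}$. For any other word $\omega$, of length $i$, put $s_{\omega j}=\mathbb E[Y_j\mid E_\omega]>0$ and perform the tests
$$Y_j\ge\varepsilon s_{\omega j}(1+W_{ij}/t),\qquad j=1,\dots,d.$$
Let $E_\omega^*$ be the part of $E_\omega$ where all tests succeed. Let $E_{\omega j}$ be the part where test $j$ is the first to fail.

Each $E_\omega$ is a polyhedron in the underlying Gaussian variables, with at most $(T+1)d\le e^t$ constraints. By (8), the conditional probability given $E_\omega$ that some test fails is at most
$$C\varepsilon t^{14}+d\,\Phi(-t)\le1/2.$$
There are at most $(d+1)^T\le e^{t/4}$ words. So the discarded events have total probability at most $2^{-T}+e^{-3t/4}$.

For a retained word $\omega$, let $q_\omega(x)$ be the probability, over $W$ and with $Y=x$, that all tests leading to $E_\omega^*$ have the prescribed outcomes. We do not impose $x\ge0$ in this definition. Then
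$$\mathbb P(E_\omega^*\mid Y)=1_{\{Y\ge0\}}\,q_\omega(Y),\qquad q_\omega\le\Phi(-t)\le e^{-t}\ \text{ outside }\mathbb R_+^d.$$
Hence the remainder $r=1_{\mathbb R_+^d}-\sum_\omega q_\omega$ satisfies $\mathbb Er(Y)^2\lesssim2^{-T}$. Since $\Sigma_\theta\succeq\eta^2I$ and $|D_{jk}|\lesssim1$, differentiating the Gaussian density and applying Cauchy–Schwarz gives
$$|\mathcal Dr|\lesssim d^2\eta^{-2}2^{-T/2}\le\eta.\tag{10}$$

**Step 3: smoothness of one piece.** Fix a retained word $\omega$ and write $q=q_\omega$. Let $s_j$ be the minimum of $s_{\omega'j}$ over all prefixes $\omega'$ of $\omega$, including $\emptyset$ and $\omega$. Put $\lambda=\lambda_\omega=\min_js_j$.

The function $q$ is a product of at most $Td\le e^t$ factors $\Phi(z_i)$. Each $z_i$ is an affine function of a single coordinate $x_j$, with slope at most $t^{16}/s_j$ in absolute value. We claim that
$$\sum_js_j|\partial_jq|+\sum_{j,k}s_js_k|\partial_j\partial_kq|\lesssim t^{36}q+e^{-t}.\tag{11}$$
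To prove this, put $u=t+\log(1/q)$. Every $z_i$ is at least $-\sqrt{2u}$. Mills' ratio gives
$$\varphi(z)/\Phi(z)\lesssim(1+|z|)\log(1/\Phi(z))\qquad(z\in\mathbb R).$$
Use this for $z_i\le2\sqrt u$, and use $(1+z_i)\varphi(z_i)\lesssim e^{-u}$ otherwise. We obtain
$$\sum_i(1+|z_i|)\,\varphi(z_i)/\Phi(z_i)\lesssim u^2.$$
So the left side of (11) is $O(t^{32}u^4q)$. Distinguishing the cases $q\ge e^{-3t}$ and $q<e^{-3t}$ proves (11).

**Step 4: the contribution of one piece.** Let $W'$ be a further independent standard Gaussian vector. For each prefix $\omega'$ of $\omega$, apply Lemma 9 with $s=2$ to the event $E_{\omega'}$ and the variables $(Y_j+\lambda W_j')/s_{\omega'j}$. Let $S$ be the union of the resulting sets. Then $|S|\le T(t+1)=O(L^3)$.

The covariance of $Y+\lambda W'$ defines the norm $|\cdot|_\lambda$. So, in this norm, each coordinate vector $e_j$ is within $24s_j$ of $\mathbb R^S$. Choose a $|\cdot|_\lambda$-orthonormal basis $(c_i)$ of $\mathbb R^S$. Then
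$$e_j=\sum_i(v_i)_j\,c_i+r_j,\qquad |r_j|_\lambda\le24s_j,\qquad v_i=\Sigma_\theta c_i+\lambda^2c_i,$$
where $r_j$ is supported on $S\cup\{j\}$.

Put $\kappa=6\eta/(\eta+\lambda)$. By (9), the symmetric form $D$ has norm at most $\kappa$ on each space $\mathbb R^{S\cup\{j,k\}}$. Expanding $D[e_j,e_k]$ therefore gives
$$D=\sum_{i,i'}D[c_i,c_{i'}]\,v_iv_{i'}^\top+\sum_i(v_iw_i^\top+w_iv_i^\top)+D',$$
where $(w_i)_j=D[c_i,r_j]$ and $D'_{jk}=D[r_j,r_k]$, and
$$|D[c_i,c_{i'}]|\le\kappa,\qquad |(w_i)_j|\lesssim\kappa s_j,\qquad |D'_{jk}|\lesssim\kappa s_js_k.$$
Also $|\lambda^2(c_i)_j|\le\lambda\le s_j$.

Insert this expansion into $\mathcal Dq=\mathbb E\langle D,\nabla^2q(Y)\rangle$. Remove every derivative in a direction $\Sigma_\theta c_i$ by Gaussian integration by parts. One such derivative produces the factor $\zeta_i=c_i\cdot(Y-y)$, and two produce $\zeta_i\zeta_{i'}-\mathbb E\zeta_i\zeta_{i'}$. All remaining derivatives are controlled by (11).

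Each $\zeta_i$ is centered Gaussian with variance at most one, and $0\le q\le1$. Hence $\mathbb E[\zeta_i^2q(Y)]\lesssim t\,\mathbb Eq(Y)+e^{-t}$. There are $O(t^3)$ terms, and $\mathbb Eq(Y)\le\mathbb P(E^*_\omega)+e^{-t}$. We conclude that
$$|\mathcal Dq_\omega|\lesssim t^{C}\,\frac\eta{\eta+\lambda_\omega}\big(\mathbb P(E_\omega^*)+e^{-t}\big).\tag{12}$$

**Step 5: summation.** For a given $\omega'$, the events $E_\omega^*$ with prefix $\omega'$ are disjoint subsets of $E_{\omega'}$. Also $\min_js_{\omega'j}\ge\mathbb E[\min_jY_j\mid E_{\omega'}]$. Using Jensen's inequality, and then the disjointness of the events $E_{\omega'}$ with words of equal length,
$$\sum_\omega\frac{\eta\,\mathbb P(E_\omega^*)}{\eta+\lambda_\omega}\le\sum_{\omega'}\frac{\eta\,\mathbb P(E_{\omega'})}{\eta+\min_js_{\omega'j}}\le T\,\mathbb E\Big[\frac{\eta}{\eta+\min_jY_j};\ Y\ge0\Big].$$
By Nazarov's inequality, $\min_jY_j$ has density $O(\sqrt L)$. Splitting at $\min_jY_j=1$ shows that the last expectation is $O(\eta L^{3/2})$.

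The terms $e^{-t}$ in (12) contribute $O(t^Ce^{-3t/4})=O(\eta)$ in total. Together with (10), this gives $|\mathcal D1_{\mathbb R_+^d}|\lesssim\eta L^a$. ∎

## 6. Proof of Theorem 2

Use the notation of (1) and put $u=L^6$, so that $e^{-\ell/\tau}\le e^{-u}$. Write $\lesssim_L$ for inequality up to a factor $CL^C$. Call an event *negligible* if its probability is at most $n^Ce^{-u}$.

Since the first $\ell$ observations are discarded, we may assume stationarity at negligible cost. We may also center $f$, since this does not change the $U_i$.

We use two standard concentration bounds, each of which fails with probability at most $2e^{-u}$.

- **Bernstein.** If $S$ is a sum of independent variables in $[0,M]$, then $|\sqrt S-\sqrt{\mathbb ES}|\lesssim\sqrt{uM}$.
- **Freedman** [Fr]. A martingale with increments bounded by $M$ is $O(\sqrt{uv}+uM)$ on the event that its predictable variation is at most $v$.

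**Lemma 11.** With probability at least $1-1/n$, the matrix $\Sigma'=\Sigma$ satisfies (1) with $\theta=\theta_0:=CL^C$.

*Proof.* Fix a $K$-sparse unit vector $c$ and put $s=\|c\|_\Sigma$. Let $b\in\mathcal B\cup2\mathcal B$.

*Bias.* The autocovariances $r_k$ of $c\cdot f(X_k)$ are $O(KB^2e^{-k/\tau})$. Put $\Gamma=2\sum_{k\ge1}kr_k$. A sum of $b$ consecutive terms has variance
$$V(b)=bs^2-\Gamma+2\sum_{k>b}(k-b)r_k=bs^2-\Gamma+O(K\Lambda^2e^{-u}).$$
Since $\mathbb E(c\cdot U_i)^2=4V(b)-V(2b)$, we get
$$\mathbb Ec^\top Q_bc=s^2-\frac{3\Gamma}{2b}+O(\Lambda^2/n).$$
The term containing $\Gamma$ cancels in $R_b$. So $\mathbb Ec^\top R_bc=s^2+O(\Lambda^2/n)$ for $b\in\mathcal B$.

*Size of a block sum.* On an interval of length $b$, group the martingale differences $c\cdot D_k$ of Section 3.3 into $b/\ell$ consecutive groups of length $\ell$. By (D1), each group sum is $O(\sqrt K\Lambda)$.

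The conditional variances of the group sums are functions of states that are $\ell$ steps apart. They may therefore be treated as independent at negligible cost. By (D3), their expected total is at most $2bs^2+\Lambda^2$. By Bernstein's inequality, their total is $\lesssim_Lbs^2+\Lambda^2$ outside a negligible event. Freedman's inequality and (D2) now give, outside a negligible event,
$$(c\cdot U_i)^2\le M:=CL^C(bs^2+\Lambda^2)\quad\text{for all }i.$$

*Fluctuation.* We always have $(c\cdot U_i)^2\lesssim KB^2n^2$. So truncating at $M$ changes the mean by $O(\Lambda^2/n)$. The $U_i$ with odd $i$ may be treated as independent at negligible cost, and so may those with even $i$. Hoeffding's inequality and $N_b\gtrsim n/b$ give
$$|c^\top(Q_b-\mathbb EQ_b)c|\lesssim_L\sqrt{b/n}\,(s^2+\Lambda^2/b)$$
outside a negligible event. The right side is at least $\Lambda^2/n$, so it also absorbs the bias of $R_b$.

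*Uniformity.* Take an $n^{-4}$-net of the unit sphere on each support of size at most $K$. These nets have $e^{O(L^5)}$ points in total, so a union bound over them and over $b$ costs less than $1/n$. On each such support, $R_b$ and $\Sigma$ have operator norm $O(KB^2n)$. The error from passing to the net is therefore $\lesssim_L\Lambda^2/n$. ∎

Work on the event of Lemma 11, where $\hat\theta\le2\theta_0$. For a $K$-sparse unit vector $c$, put
$$s=\|c\|_\Sigma,\qquad \hat s=\|c\|_{\hat\Sigma},\qquad \bar s=\max(s,\hat s).$$
Both $\Sigma$ and $\hat\Sigma$ satisfy (1), with $\theta_0$ and $\hat\theta$ respectively. Hence
$$|\hat s^2-s^2|\le3\theta_0\sqrt{b/n}\,(\bar s^2+\Lambda^2/b)\qquad(b\in\mathcal B).\tag{13}$$
We may assume $3\theta_0\sqrt{\ell/n}\le1/2$, since otherwise the theorem is trivial. Taking $b=\ell$ in (13), and using $s^2\lesssim KB^2\tau$, gives $\bar s^2\lesssim K\Lambda^2/\ell$.

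We claim that
$$|\hat s-s|\lesssim_L\Lambda/\sqrt n.\tag{14}$$
This is clear if $\bar s\le\Lambda/\sqrt n$. Otherwise $\ell/(CK)\le\Lambda^2/\bar s^2\le n$, so some $b\in\mathcal B$ is within a factor $CK$ of $\Lambda^2/\bar s^2$. For that $b$, (13) gives $|\hat s^2-s^2|\lesssim_L\Lambda\bar s/\sqrt n$. Dividing by $\hat s+s\ge\bar s$ proves (14).

Apply Theorem 3 to $\Sigma/\sigma^2$ and $\hat\Sigma/\sigma^2$, with $\eta=CL^C\Lambda/(\sigma\sqrt n)$. We may assume $\eta<1$. Since $\eta\ge n^{-1/2}$, we have $\log(3d/\eta)\le L$, so sparsity $K$ is sufficient. This bounds $\rho(Z^*,Z)$. Theorem 1 then bounds $\rho(Z^*,G_n)$. ∎

## 7. Proofs of the corollaries

**Proof of Corollary 4.** Put $\ell=\lceil5\tau\log n\rceil$ and $\varepsilon=C_1B\sqrt{V_n\ell/n}$, with $C_1$ a large constant. We may assume $\varepsilon\le B$. Let $\mathcal F_0\subset\mathcal F$ be any $\varepsilon$-net for the norm $\|\cdot\|$ of $L^2(\pi)$, with $\log|\mathcal F_0|\lesssim V_n$. Put
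$$\mathcal H=\{f-f':f,f'\in\mathcal F,\ \|f-f'\|\le\varepsilon\}.$$
We show that, with probability $1-O(1/n)$,
$$\sup_{\mathcal H}|G_n|+\sup_{\mathcal H}|G|\lesssim B\ell V_n/\sqrt n.\tag{15}$$

The first $\ell$ terms of $G_n$ contribute $O(B\ell/\sqrt n)$. Split the other times into $\ell$ residue classes. By decoupling, each class may be treated as an independent sample from $\pi$, of size $N\lesssim n/\ell$. The maximal inequality for VC-type classes [CCK14, Corollary 5.1] and Talagrand's inequality give, with probability at least $1-n^{-3}$,
$$\sup_{h\in\mathcal H}\Big|\sum_{k\text{ in the class}}(h(X_k)-\pi h)\Big|\lesssim\varepsilon\sqrt{NV_n}+BV_n\lesssim BV_n.$$
Summing over the classes proves the first half of (15).

For $|h|\le4B$, summing covariances gives
$$\mathrm{Var}\,G(h)\le2\sum_{k\ge0}\min\big(\|h\|^2,\,CB^2e^{-k/\tau}\big)\lesssim\tau\|h\|^2\log(CB/\|h\|)\lesssim\tau B\|h\|.$$
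So on $\mathcal H$ the standard deviations are $O(\varepsilon\sqrt\ell)$, and the Gaussian metric entropy at radius $r$ is $O(v\log(CA\tau B^2/r^2))$. Dudley's bound and Gaussian concentration give $\sup_{\mathcal H}|G|\lesssim\varepsilon\sqrt{\ell V_n}$ with probability at least $1-1/n$. This proves (15).

The first assertion now follows from Theorem 1 for $\mathcal F_0$, from (15), and from Nazarov's inequality for $\max_{\mathcal F_0}G$.

For the bootstrap, use the $N\asymp n/\ell$ states $X_\ell,X_{2\ell},\dots$ up to time $n/3$. Let $\|\cdot\|_N$ be their empirical $L^2$ norm. Choose $\mathcal F_0$ greedily as a maximal $B/\sqrt n$-separated set in this norm. Then $\log|\mathcal F_0|\lesssim V_n$.

By decoupling and [GKKW, Theorem 11.2], with probability $1-O(1/n)$ every difference $h$ of two members of $\mathcal F$ satisfies
$$\|h\|\le2\|h\|_N+CB\sqrt{V_n/N}.$$
On this event $\mathcal F_0$ is an $\varepsilon$-net in $L^2(\pi)$. Up to total variation $O(n^{-5})$, the last half of the sample is stationary and independent of $\mathcal F_0$. Apply Theorem 2 to that half and to $\mathcal F_0$, and use (15) again. ∎

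**Proof of Corollary 5.** Constants may now depend on the chain. Let $Y_i$ be the sum of $f-\pi f$ over the $i$th regeneration block, and let $l_i$ be its length. Let $N$ be the number of complete blocks in the sample. The pairs $(Y_i,l_i)$ are independent and identically distributed, and $\Sigma=\mathbb EY_1Y_1^\top/\mathbb El_1$. The wild regenerative bootstrap vector is centered Gaussian, with covariance $\tilde\Sigma$ given by
$$\|c\|_{\tilde\Sigma}^2=\frac1n\sum_{i\le N}\big(c\cdot Y_i-l_i\,c\cdot G_n/\sqrt n\big)^2.$$
By exponential tails and Bernstein's inequality, with probability $1-O(n^{-2})$,
$$\max_{i\le n+1}l_i\lesssim L,\qquad |N-n/\mathbb El_1|\lesssim_L\sqrt n,\qquad |G_n|_\infty\lesssim_LB.$$
Next apply Bernstein's inequality to $(c\cdot Y_i)^21_{\{l_i\le CL\}}$, with the nets used in Lemma 11. With probability $1-O(n^{-2})$, for all $k\le n$ and all $K$-sparse unit vectors $c$,
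$$\Big|\Big(\sum_{i\le k}(c\cdot Y_i)^2\Big)^{1/2}-\big(k\,\mathbb E(c\cdot Y_1)^2\big)^{1/2}\Big|\lesssim_LB.$$
Take $k=N$ and use the triangle inequality. This gives $\big|\|c\|_{\tilde\Sigma}-\|c\|_\Sigma\big|\lesssim_LB/\sqrt n$. Theorems 3 and 1 finish the proof. ∎
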